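\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\GG{\mathbf{G}}
\def\tf{\mathcal{TF}}
\def\rest{{\restriction}}

\begin{document}

\title{Kulikov's problem in all uncountable cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is $\lambda$-universal for an abelian group $T$ if it is universal under embeddings among the torsion-free abelian groups $G$ with $|G|\le\lambda$ and $\Ext(G,T)=0$. Shelah and Str\"ungmann showed that such groups consistently fail to exist for many regular $\lambda$. We construct one model of ZFC in which they fail to exist for every torsion group $T$ that is not cotorsion and every cardinal $\lambda>|T|^+$, including the singular strong limit cardinals. For countable non-cotorsion $T$, such as $T=\Z$, they fail to exist for every uncountable $\lambda$. Under $V=L$ they exist for all torsion $T$ and all uncountable $\lambda$.
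\end{abstract}

\maketitle

\section{Introduction}

A class of structures with a universal member can be studied inside that one member. Whether there is such a member usually depends on the cardinality considered. Singular strong limit cardinals tend to be the most favourable, since there a universal object can often be assembled from smaller ones. This paper concerns classes of abelian groups for which, consistently, even these cardinals carry no universal object.

Let $\tf_\lambda(T)$ be the class of torsion-free groups $G$ with $|G|\le\lambda$ and $\Ext(G,T)=0$. Kulikov \cite[Question 1.66]{KN} asked whether this class has a universal member whenever $T$ is torsion and $\lambda$ is uncountable. Assuming $V=L$, Str\"ungmann \cite{St1} gave a positive answer for $T$ with only finitely many non-trivial bounded primary components, and in \cite{St2} he obtained positive results for modules. Shelah and Str\"ungmann \cite{SS} built a model of GCH in which the answer is negative for many pairs $(T,\lambda)$. Their non-existence theorems require $\lambda$ to be regular, because the obstruction they use is a stationary subset of $\lambda$. We remove this restriction.

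\begin{maintheorem}
If ZFC is consistent, then so is the following. Every limit cardinal is a strong limit, and for every group $T$ which has a countable epimorphic image that is not cotorsion:
\begin{enumerate}
\item $\tf_\lambda(T)$ has no universal member for any cardinal $\lambda>|T|^+$;
\item if $T$ is countable, it has none for any uncountable $\lambda$.
\end{enumerate}
\end{maintheorem}

The hypothesis holds for every torsion group and every countable group that is not cotorsion. For cotorsion $T$ the group $\Q^{(\lambda)}$ is universal. The bound in (i) cannot be relaxed to $\lambda>|T|$ in any model with a singular strong limit $\rho$ such that $2^\rho=\rho^+$ (Proposition \ref{sharp}). We also show that under $V=L$ Kulikov's question has a positive answer for all torsion groups (Proposition \ref{constructible}), so it is undecidable in ZFC. Our model satisfies $2^\kappa\le\kappa^{++}$ but not GCH. The results of \cite{SS} also cover some groups outside our hypothesis and some cases of $\lambda=|T|^+$.

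For singular $\lambda$ the obstruction comes from large groups $A$ with a small free subgroup $X$, such that the homomorphisms $X\to T$ extending to $A$ satisfy a prescribed linear condition. Most of the work lies in forcing such groups at arbitrarily large cardinals without creating universal groups at regular ones. Forcing was used to control $\Ext$ and $\Hom$ for groups of size $\aleph_1$ by Shelah \cite{Sh2} and by Eklof and Shelah \cite{ES2}. From the latter we take the plan of adding a generic group and then analysing its homomorphisms at the first, successor and limit stages. At regular cardinals we play uniformization against diamond, as in \cite{SS}.

All groups are abelian. We refer to \cite{Fu,EM,GT} for algebra and to \cite{Cu} for forcing. Stronger conditions are larger.

\section{$\lambda$-universal groups}

Let $\tf(T)=\bigcup_\lambda\tf_\lambda(T)$. A group $U\in\tf_\lambda(T)$ is \emph{$\lambda$-universal for $T$} if all members of $\tf_\lambda(T)$ embed into it. The class $\tf(T)$ is closed under subgroups and, by Eklof's lemma, under transfinite extensions. If $|T|\le\theta$ and $B$ is an epimorphic image of $T$, then
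\begin{equation}\label{sandwich}
\tf(\Z^{(\theta)})\subseteq\tf(T)\subseteq\tf(B).
\end{equation}
Call $B$ a \emph{target} if it is countable and unbounded and $\bigcap_{n\ge1}nB=0$.

\begin{lemma}\label{target}
A group which is torsion or countable, and is not cotorsion, maps onto a target.
\end{lemma}

\begin{proof}
A torsion group maps onto a basic subgroup \cite[Theorem 36.1]{Fu}. Here that subgroup is an unbounded direct sum of cyclic groups, so it has a target as a summand. For countable $T$ take $T/\bigcap_n nT$. If $m$ annihilated this quotient, $mT$ would be divisible and $T$ cotorsion.
\end{proof}

Let $\lambda$ be regular and uncountable. For a group $G$ with a $\lambda$-filtration $\langle G_\delta:\delta<\lambda\rangle$ put
\[\Gamma_T(G)=\{\delta<\lambda:\Ext(G_\beta/G_\delta,T)\ne0\text{ for some }\beta>\delta\}.\]
Modulo non-stationary sets, this set does not depend on the filtration and can only shrink on passing to a subgroup.

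\begin{lemma}[{\cite[XII.1]{EM}}]\label{diamond}
If $|T|\le\lambda$ and $G\in\tf_\lambda(T)$, then $\Diamond(\Gamma_T(G))$ fails.
\end{lemma}

The next two results limit what can be proved in the negative direction. The guessing argument in the first is Shelah's \cite[\S1]{Sh3}; it is applied to groups built on ladder systems in \cite{ES3}.

\begin{proposition}\label{sharp}
Let $T=\Z^{(\rho)}$. Suppose that $\lambda\le\rho$, or that $\rho$ is a singular strong limit and $\lambda=\rho^+=2^\rho$. Then all members of $\tf_\lambda(T)$ are free, so there is a $\lambda$-universal group for $T$.
\end{proposition}

\begin{proof}
If $|G|\le\rho$ and $\Ext(G,T)=0$, a free presentation of $G$ splits. So assume the second case, let $\sigma=\cf\rho$, and suppose that $G\in\tf_\lambda(T)$ is not free. By singular compactness there are an infinite $\nu<\rho$, a stationary $E\subseteq\lambda$ and a filtration such that $G_{\delta+1}/G_\delta$ is non-free of size at most $\nu$ for $\delta\in E$. Lift free presentations $F_\delta/K_\delta$ of the factors to a presentation of $G$ on $F=\bigoplus_\delta F_\delta$. For $\delta\in E$, a basis $\{k_{\delta,i}:i<\nu\}$ of $K_\delta$ lifts to basic relations $k_{\delta,i}-a_{\delta,i}$ with $a_{\delta,i}\in\bigoplus_{\beta<\delta}F_\beta$.

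List the subsets of $\rho$ of size at most $\sigma^\nu$ as $\langle b_\alpha:\alpha<\lambda\rangle$. For $\delta\in E$ choose increasing sets $C_{\delta,j}\subseteq\rho$ ($j<\sigma$) of size less than $\rho$ such that each $b_\alpha$ with $\alpha<\delta$ is contained in one of them. For $f:\nu\to\sigma$ choose an injection $\iota^f_\delta:\nu\to\rho$ with $\iota^f_\delta(i)\notin C_{\delta,f(i)}$. Let $g^f:F\to T$ send each $k_{\delta,i}-a_{\delta,i}$ ($\delta\in E$) to the basis vector with index $\iota^f_\delta(i)$.

For $a\in F$ let $b(a)$ be the union of the supports of all $g^f(a)$. There is $\delta\in E$ such that every $b(a_{\delta,i})$ is listed before $\delta$. Choose $f$ with $b(a_{\delta,i})\subseteq C_{\delta,f(i)}$ for all $i$. Follow $g^f$ by the projection onto the coordinates in the range of $\iota^f_\delta$. On $K_\delta$ this map is unitriangular when the indices are ordered by $f(i)$, hence an isomorphism. So $K_\delta$ is a summand of $F_\delta$, a contradiction.
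\end{proof}

The second result uses the filtration argument of \cite{ET}; compare also the stability results of \cite{MT}.

\begin{proposition}[$V=L$]\label{constructible}
For every torsion group $T$ and every uncountable $\lambda$ there is a $\lambda$-universal group for $T$.
\end{proposition}

\begin{proof}
We may replace $T$ by a basic subgroup \cite[\S2]{SS}. Let $\mathcal C$ represent the countable members of $\tf(T)$. We show by induction on $\kappa=|G|>\aleph_0$ that each $G\in\tf(T)$ is $\mathcal C$-filtered. For singular $\kappa$ this is singular compactness \cite[Chapter 7]{GT}. For regular $\kappa$, cut the multiplicities of the cyclic summands of $T$ down to at most $\kappa$. This does not change $\tf_\kappa(T)$. By Lemma \ref{diamond}, $G$ has a filtration by pure subgroups with smaller factors in $\tf(T)$, and the induction hypothesis applies. By Hill's lemma \cite[Chapter 7]{GT} the $\mathcal C$-filtration can be taken of length at most $|G|$.

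Define a continuous chain $\langle U_\alpha:\alpha\le\lambda\rangle$ with $U_0=0$. Let $U_{\alpha+1}$ be the amalgamated sum over $U_\alpha$ of all extensions of $U_\alpha$ by members of $\mathcal C$. Then $|U_\alpha|\le(|\alpha|+2)^{\aleph_0}\le\lambda$ for $\alpha<\lambda$, so $U_\lambda\in\tf_\lambda(T)$. If $G_{\alpha+1}/G_\alpha\in\mathcal C$, a pushout extends any embedding $G_\alpha\to U_\alpha$ to an embedding $G_{\alpha+1}\to U_{\alpha+1}$. Hence $U_\lambda$ is universal.
\end{proof}

\section{Ladders and suitable groups}

Let $Y_\beta$ be free on $\{y_\alpha:\alpha<\beta\}$. We identify a function $g$ on a set of ordinals, with values in a group, with the homomorphism $y_\alpha\mapsto g(\alpha)$.

Fix a set $S$ of limit ordinals. A \emph{ladder} at $\delta\in S$ is a sequence $\langle a_i:i<\cf\delta\rangle$ with $a_i\in y_{\alpha_i}+Y_{\alpha_i}$, where the \emph{pivots} $\alpha_i$ increase to $\delta$ and have no other limit point in $S$. Its \emph{support} is the set of all $\alpha$ such that $y_\alpha$ occurs in some $a_i$. It is \emph{simple} if $a_i=y_{\alpha_i}$ for all $i$.

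Given ladders $\langle a_{\delta,i}\rangle_i$ at the points of $E\subseteq S$, a \emph{$T$-colouring} is a family of functions $c_\delta:\cf\delta\to T$ ($\delta\in E$). A function $g$ \emph{uniformizes} it if, for each $\delta$, we have $g(a_{\delta,i})=c_\delta(i)$ for all large $i$. The system has \emph{$\theta$-uniformization} if every $\Z^{(\theta)}$-colouring can be uniformized.

\begin{lemma}\label{free}
Suppose that $E\subseteq S\cap\beta$ and that every limit ordinal $\epsilon\le\beta$ has a club disjoint from $S$. If $D\subseteq\beta$ has no limit point in $E$, then any function $D\to T$ extends to a function $\beta\to T$ uniformizing a given colouring.
\end{lemma}

\begin{proof}
By induction on $\epsilon\le\beta$, the pivot sequences at the points of $E\cap(\epsilon+1)$ have pairwise disjoint tails. At a limit $\epsilon$, a club disjoint from $S$ cuts $\epsilon$ into intervals. Apply the hypothesis to each interval, and shorten the tails so that they stay inside it and miss the pivots at $\epsilon$, if any. Finally shorten all tails so that they miss $D$, and define the extension by recursion on $\alpha<\beta$.
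\end{proof}

The following is a variant of the suitable groups of \cite{SS}; see also \cite{ES1}. For regular $\nu$, a \emph{$\nu$-test} is a free group $F$ of rank $\nu$ with an independent sequence $\langle k_i:i<\nu\rangle$, each proper initial segment of which generates a summand. It is \emph{suitable for $B$} if $\Ext(F/\langle k_i:i<\nu\rangle,B)\ne0$. A sequence $\langle c_i:i<\nu\rangle$ in $T$ \emph{extends} if some homomorphism $F\to T$ sends each $k_i$ to $c_i$. Sequences that are eventually zero extend in all tests used below; we make this property part of the definition of a test.

Suppose we have ladders at the points of $E\subseteq\lambda$, tests $(F_\delta,\langle k_{\delta,i}:i<\cf\delta\rangle)$, a free group $X$ and elements $x_{\delta,i}\in X$. The \emph{associated group} is
\[H=\Big(X\oplus Y_\lambda\oplus\bigoplus_{\delta\in E}F_\delta\Big)\Big/\langle k_{\delta,i}-a_{\delta,i}-x_{\delta,i}:\delta\in E,\ i<\cf\delta\rangle .\]
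Unless $X$ is mentioned it is $0$. Each $F_\delta/\langle k_{\delta,i}\rangle_i$ is torsion-free, and $H$ is an extension of $X\oplus Y_\lambda$ by their direct sum, so $H$ is torsion-free. Let $H_\beta$ be generated by $X$, $Y_\beta$ and the $F_\delta$ with $\delta<\beta$. For $\delta\in E$ we have $H_{\delta+1}/H_\delta\cong\Z\oplus F_\delta/\langle k_{\delta,i}\rangle_i$. Hence $E\subseteq\Gamma_B(H)$ if the tests are suitable for $B$.

Write $c\sim c'$ if each $c_\delta-c'_\delta$ extends to $F_\delta$. For $h:X\oplus Y_\lambda\to T$ let $\partial h$ be the colouring $h(a_{\delta,i}+x_{\delta,i})$. The presentation shows that $h$ extends to $H$ exactly when $\partial h\sim0$, and that $\Ext(H,T)=0$ exactly when every $T$-colouring is equivalent to some $\partial h$. In particular $\theta$-uniformization implies $\Ext(H,\Z^{(\theta)})=0$.

\begin{definition}
For regular uncountable $\nu$, a \emph{$\nu$-trap} is a family $\langle e_{j,n}:j<\nu,\ n<\omega\rangle$ in a free group $L$ of rank $\nu$ such that:
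\begin{enumerate}
\item for every $j^*<\nu$ and all elements $c_{j,n}$ of any group, some homomorphism on $L$ sends $e_{j,n}$ to $c_{j,n}$ for each $j<j^*$ and all large $n$, and to $0$ for each $j\ge j^*$ and all large $n$;
\item every homomorphism from $L$ to a countable group vanishes on $\{e_{j,n}:n<\omega\}$ for some $j$.
\end{enumerate}
The \emph{$\omega$-trap} has $L=0$ and the single index $j=0$.
\end{definition}

Ladders of length $\omega$ on a non-reflecting set $E\subseteq\nu$ satisfy (i): apply Lemma \ref{free} to the ladders at points up to some $\beta<\nu$, and put the value $0$ from $\beta$ on. If $\Diamond(E)$ holds, there are sequences $\langle\alpha_{\delta,n}\rangle_n$ increasing to $\delta\in E$ such that each unbounded subset of $\nu$ contains one of them. Then the elements $y_{\alpha_{\delta,2n+1}}-y_{\alpha_{\delta,2n}}$ form a $\nu$-trap.

Fix an enumeration $\{b_n:n<\omega\}$ of a target $B$. Let $m_i$ ($i<\nu$) be positive integers with $m_{\omega j}=1$ and $m_i\mid m_{i+1}$. A sequence $\langle c_i:i<\nu\rangle$ in $B$ \emph{diverges} if for all $i=\omega j+n<\nu$
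\begin{equation}\label{diverge}
\sum_{l\le n}m_{\omega j+l}\,c_{\omega j+l}\not\equiv b_n\pmod{m_{i+1}B}.
\end{equation}
We shall repeatedly use the following observation. If $m_i\Delta\ne0$, we can choose $m_{i+1}$ with $m_i\Delta\notin m_{i+1}B$. Then, of any two candidates for $c_i$ that differ by $\Delta$, at least one satisfies \eqref{diverge}. As $B$ is unbounded, divergent sequences exist for some choice of the $m_i$.

\begin{lemma}\label{test}
Given a $\nu$-trap and integers $m_i$ as above, there is a $\nu$-test such that:
\begin{enumerate}
\item a sequence $c$ in any group extends if, for some homomorphism $g$ on $L$, we have $c_{\omega j+n}=g(e_{j,n})$ for each $j$ and all large $n$;
\item no divergent sequence extends.
\end{enumerate}
In particular, a $\nu$-trap yields a $\nu$-test suitable for $B$.
\end{lemma}

\begin{proof}
Let $F=L\oplus\bigoplus_{i<\nu}\Z z_i$ and $k_i=z_i-(m_{i+1}/m_i)z_{i+1}+e_{j,n}$ for $i=\omega j+n$. For (i), send $z_{\omega j+n}$ to $0$ for large $n$ and solve downwards. By (i) and the first property of a trap, every eventually zero sequence in any group extends. It follows that we have a test. Given $\psi:F\to B$, choose $j$ with $\psi(e_{j,n})=0$ for all $n$, and then $n$ with $\psi(z_{\omega j})=b_n$. The sequence $\psi(k_i)$ violates \eqref{diverge} at $\omega j+n$.
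\end{proof}

\section{Singular cardinals}

Fix a target $B$ and infinite cardinals $\theta,\kappa$ with $2^\theta\le\kappa$. Put
\[W=\Z^{(\theta)},\qquad X=\Z^{(\kappa)},\qquad M=\Hom(W,B),\qquad\Omega=\Q^{(2^\kappa)}.\]
A homomorphism $\ell:\Hom(X,B)\to\Omega$ induces $\ell^*:\Hom(X,W)\to\Hom(M,\Omega)$ by $\ell^*(u)(\varphi)=\ell(\varphi u)$. We call $\ell$ (together with $B,\theta,\kappa$) a \emph{frame} if $\ell^*$ is onto.

\begin{definition}\label{ellgroup}
Let $\ell$ be a frame, $\mu>\kappa$ regular, and $E\subseteq\mu\setminus\{0\}$. An \emph{$\ell$-group over $E$} is a group $A$ with a $\mu$-filtration such that $A_0=X$ and:
\begin{enumerate}
\item $A_{\beta'}/A_\beta$ is free whenever $\beta<\beta'<\mu$ and $\beta\notin E$;
\item $\Ext(A,W)=0$;
\item every $u\in\ker\ell^*$ extends to a homomorphism $A\to W$;
\item $\ell(h\rest X)=0$ for every $h\in\Hom(A,B)$.
\end{enumerate}
\end{definition}

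We first choose frames that can be used together. We identify $\Hom(X,B)$ with $B^\kappa$.

\begin{lemma}\label{linear}
Let $\sigma\le\kappa$ and $2^\kappa=\kappa^+$. There are frames $\ell_j$ $(j<\sigma)$ such that:
\begin{enumerate}
\item $(\ell_j^*)_j:\Hom(X,W)\to\Hom(M,\Omega)^\sigma$ is onto;
\item for each $I\in[\kappa]^\kappa$ there is $v_I\in B^I$ which has no extension in any $\ker\ell_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[v]$ for $v\otimes1\in B^I\otimes\Q$. In $\kappa^+$ steps we define the $\ell_j$ on increasing subspaces $D$ of $B^\kappa\otimes\Q$ of size at most $\kappa$, and choose the $v_I$. We maintain $[v_I]\notin(\ker\ell_j)\rest I$ for the at most $\kappa$ sets $I$ treated so far. There are $\kappa^+$ tasks, of three kinds.

To add a new vector to $D$, give it values outside the present ranges. The kernels do not change.

To treat a new set $I$, take $[v_I]\notin D\rest I$. This is possible by diagonalization, as $B$ is unbounded. We treat $I=\kappa$ first.

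Finally let $(\psi_j)_j\in\Hom(M,\Omega)^\sigma$. We seek $u$ such that $[\varphi u\rest I]\notin D\rest I+\Q[v_I]$ for all treated $I$ and all $\varphi\in M$ of infinite order. This amounts to at most $\kappa$ requirements $n\varphi u\rest I\ne v$, with $n\ge1$ and $v\in B^I$. Reserve a separate coordinate in $I$ for each requirement and meet it there, using $n\varphi\ne0$. Then $\varphi\mapsto[\varphi u]$ embeds $M\otimes\Q$ independently of $D$. Putting $\ell_j[\varphi u]=\psi_j(\varphi)$ preserves the inductive condition.
\end{proof}

\begin{lemma}\label{orthogonal}
Let $A^0,A^1$ be $\ell_j$-groups over disjoint subsets of $\mu$, and let $f_\varepsilon:A^\varepsilon\to U$ be embeddings into some $U\in\tf(B)$. Then $f_0$ and $f_1$ do not agree on $\kappa$ many basis elements of $X$.
\end{lemma}

\begin{proof}
Suppose they agree on the basis elements indexed by $I\in[\kappa]^\kappa$. Regard $A^0,A^1$ as subgroups of $U$ and put $Z=A^0\cap A^1\supseteq\Z^{(I)}$. For $\beta$ in a club we have $Z_\beta:=Z\cap A^0_\beta=Z\cap A^1_\beta$. For $\beta<\beta'$ in this club, $Z_{\beta'}/Z_\beta$ embeds into both groups $A^\varepsilon_{\beta'}/A^\varepsilon_\beta$, and one of them is free. So $Z_\beta$ is a summand of $Z$.

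Now $v_I$ extends to $X$, then to $A^0_\beta$, and therefore to $Z$. Since $\Ext(A^0+A^1,B)=0$, the exact sequence
\[0\to Z\to A^0\oplus A^1\to A^0+A^1\to0\]
gives $h_\varepsilon:A^\varepsilon\to B$ with $v_I=h_0\rest I-h_1\rest I$. Then $h_0\rest X-h_1\rest X$ is an extension of $v_I$ in $\ker\ell_j$, a contradiction.
\end{proof}

\begin{theorem}\label{singular}
Let $\lambda$ be a singular strong limit, and let $\kappa$ be regular with $\cf\lambda<\kappa<\lambda$ and $2^\kappa=\kappa^+$. Suppose that for each frame $\ell$ there are arbitrarily large $\gamma<\lambda$ for which $\ell$-groups exist over $\gamma$ pairwise disjoint subsets of $\gamma^+$. Then no $U\in\tf_\lambda(B)$ contains copies of all members of $\tf_\lambda(W)$.
\end{theorem}

\begin{proof}
Let $\sigma=\cf\lambda$, write $U=\bigcup_{j<\sigma}U_j$ with $|U_j|<\lambda$, and take the frames of Lemma \ref{linear}. For $j<\sigma$ apply the hypothesis to $\ell_j$ with $\gamma>(|U_j|+2)^\kappa$. There are fewer than $\gamma$ partial functions from $\kappa$ to $U_j$. By Lemma \ref{orthogonal}, one of the $\gamma$ groups, say $A^j$, has no embedding into $U$ that sends $\kappa$ many basis elements of $X$ into $U_j$.

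Let $G$ be the amalgamated sum of the $A^j$ over $X$. It has size at most $\lambda$, and it is torsion-free because $G/X=\bigoplus_jA^j/X$ is. An embedding $G\to U$ would send $\kappa$ many basis elements into one $U_j$, so there is none.

The group $\Ext(G,W)$ is the cokernel of
\[\Hom(X,W)\longrightarrow\prod_{j<\sigma}\Ext(A^j/X,W).\]
By Definition \ref{ellgroup}(ii) and (iii), the $j$-th component is onto and factors through $\ell_j^*$. By Lemma \ref{linear}(i) the whole map is onto. Thus $G\in\tf_\lambda(W)$.
\end{proof}

\section{The Forcing Theorem}

We shall add $\ell$-groups of size $\gamma^+$ by conditions of size less than $\gamma$. This adds $\gamma^{++}$ subsets of $\gamma$, which endangers uniformization at $\gamma$ and at $\gamma^{++}$. We obtain uniformization at $\gamma$ in the same iteration. At $\gamma^{++}$ we force it beforehand, and arrange a test for which every new colouring is equivalent to one coded in the ground model.

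Call $\gamma$ \emph{active} if $\gamma=\aleph_{\alpha+3n+2}$, where $\alpha$ is zero or a limit and $n<\omega$. For $\lambda=\rho^+$ let $\mathsf U(\lambda,\tau)$ be the following statement.
\begin{quote}
Given at most $\tau$ sets $\Gamma\subseteq\lambda$ for which $\Diamond(\Gamma)$ fails, there is a system of simple ladders on a set $E\subseteq\lambda$ of ordinals of cofinality $\cf\rho$ such that each $E\setminus\Gamma$ is stationary. It has $\theta$-uniformization for all $\theta<\rho$, and for $\theta=\rho$ if $\rho$ is regular.
\end{quote}

\begin{theorem}\label{forcing}
Assume $V=L$ and that there is no inaccessible cardinal. There is a class forcing extension with the same cardinals and cofinalities in which:
\begin{enumerate}
\item $2^\kappa=\kappa^{++}$ for active $\kappa$, and $2^\kappa=\kappa^+$ for all other infinite $\kappa$;
\item there is a $\nu$-trap for every regular $\nu$;
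\item $\mathsf U(\aleph_{\alpha+1},1)$ holds if $\alpha$ is zero or a limit, and $\mathsf U(\gamma,\gamma^+)$ holds for active $\gamma$;
\item if $\gamma$ is active, $B$ is a target, $\Gamma\subseteq\gamma^{++}$ and $\Diamond(\Gamma)$ fails, then there is $H\in\tf_{\gamma^{++}}(\Z^{(\gamma)})$ with $\Gamma_B(H)\setminus\Gamma$ stationary;
\item if $\gamma$ is active and $\ell$ is a frame with $2^\kappa<\gamma$, then there are $\ell$-groups over $\gamma$ pairwise disjoint subsets of $\gamma^+$.
\end{enumerate}
\end{theorem}

We first treat a single cardinal and then put the forcings together.

\subsection*{The iteration}
Let $\gamma=\rho^+$, $\sigma=\cf\rho$ and $\mu=\gamma^+$. Assume that $\rho^{<\rho}=\rho$ or $\rho$ is a singular strong limit, and that GCH holds from $\rho$ upwards. \emph{Small} means of size less than $\gamma$. Fix the following sets.
\begin{itemize}
\item A non-reflecting stationary $S^-\subseteq\gamma$ of ordinals of cofinality $\sigma$, which omits stationarily many such ordinals.
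\item A non-reflecting $S^+\subseteq(\gamma,\mu)$ of ordinals of small cofinality, which is stationary in each small infinite cofinality.
\end{itemize}
Ladders refer to $S=S^-\cup S^+$, and $Y=Y_\mu$.

We define posets $\PP_\zeta$, for $\zeta\le\mu^+$, by recursion. Each index $\eta<\zeta$ is called a \emph{row} and is of one of two kinds. Row $0$ is of the first kind.
\begin{itemize}
\item In a \emph{ladder row}, an entry in column $\alpha<\mu$ consists of a \emph{label} from $H(\gamma)$ and, optionally if $\alpha\in S$, a ladder at $\alpha$. The trivial entry has label $\emptyset$ and no ladder.
\item A \emph{solution row} $\eta$ comes with a ladder row $\eta^-<\eta$, a set $S_\eta$, an infinite cardinal $\theta_\eta\le\gamma$, and a $\PP_\eta$-name $\dot c^\eta$ for a $\Z^{(\theta_\eta)}$-colouring of the generic ladders of row $\eta^-$ at points of $S_\eta$. Its entries lie in $\Z^{(\theta_\eta)}$, and the trivial entry is $0$. Either $\eta^-=0$ and $S_\eta\subseteq S^+$, or else $\eta^->0$, $S_\eta=S^-$ and $\theta_\eta\le\rho$, with $\theta_\eta<\rho$ if $\rho$ is singular.
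\end{itemize}
A condition $p\in\PP_\zeta$ assigns entries to a small subset of $\zeta\times\mu$. Write $p(\eta)$ for its row $\eta$ and $p\rest\eta$ for the part in lower rows. For each solution row $\eta$ and each limit point $\delta\in S_\eta$ of $\dom p(\eta)$ we require:
\begin{quote}
$(*)$ $(\eta^-,\delta)\in\dom p$. If this entry has a ladder $\langle a_i\rangle_i$, then its support lies in $\dom p(\eta)$, the condition $p\rest\eta$ decides $\dot c^\eta_\delta$, and $p(\eta)(a_i)=c^\eta_\delta(i)$ for all large $i$.
\end{quote}
The order is inclusion. A condition is \emph{full} if its domain is $w\times d$, where $0\in w\cap d$, the set $w$ is closed under $\eta\mapsto\eta^-$, and $d$ contains its own limit points in $S$ and the supports of all ladders in the condition. The \emph{closure} of an array is obtained by adding, in each row, trivial entries at the missing limit points in $S$ of the domain of that row.

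A model $N\prec H(\chi)$, with $\chi$ large, is \emph{good} for $\PP_\zeta$ if $|N|=\gamma\subseteq N$, it is closed under small sequences, and it contains the iteration up to $\zeta$.

\begin{lemma}\label{basic}
Let $\zeta\ge1$.
\begin{enumerate}
\item If two conditions agree on their common domain, their union is a condition. Finitely many entries may be added to a condition at will.
\item Let $\langle p_i\rangle_i$ be a small increasing sequence. Suppose that for each $\eta$, either $p_i(\eta)$ is eventually constant or $p_i\rest(\eta+1)$ is cofinally often full. Then the closure of $\bigcup_ip_i$ is a condition. It is full if cofinally many $p_i$ are full.
\item The full conditions are dense. Hence $\PP_\zeta$ adds no small sequences of ordinals. It has the $\mu$-chain condition.
\item If $N$ is good and $p\in\PP_\zeta$, then $p\cap N$ is a condition in $N$. It decides every name in $N$ for a ground model object which $p$ decides.
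\end{enumerate}
\end{lemma}

\begin{proof}
(i) A limit point of a union of two sets is a limit point of one of them.

(ii) In an eventually constant row, $(*)$ persists. In any other row, consider a limit point $\delta\in S_\eta$. If $\delta$ is a column of one of the full conditions, that condition verifies $(*)$. Otherwise the closure puts no ladder at $(\eta^-,\delta)$.

(iii) We use induction; the case $\zeta=1$ is clear. Let $\zeta=\eta+1$. By (i) and (ii), an $\omega$-chain yields a full $q\supseteq p\rest\eta$ whose column set $d$ contains $\dom p(\eta)$ and the supports of any ladders in $p(\eta)$. For a solution row we also arrange that $q$ has the row $\eta^-$ and decides the colours of its ladders there. Now extend $p(\eta)$ to $d$. In a ladder row use trivial entries. In a solution row apply Lemma \ref{free} to the ladders at those points of $d\cap S_\eta$ which are not limit points of $\dom p(\eta)$.

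If $\cf\zeta\ge\gamma$, then $p$ belongs to an earlier poset. If $\langle\xi_i\rangle_i$ is a small sequence cofinal in $\zeta$, choose increasing full $q_i\in\PP_{\xi_i}$ containing $p\rest\xi_i$, taking closures at limits and at the end. The chain condition follows from (i) and the $\Delta$-system lemma, as each position has at most $\gamma$ possible entries.

(iv) The set $p\cap N$ is the restriction of $p$ to positions in $N$, and it belongs to $N$. Any condition in $N$ containing it agrees with $p$, so is compatible with $p$. By elementarity this gives the second assertion once the first is known. Both follow by induction on the rows in $N$.
\end{proof}

For a generic filter $\GG$ put $\GG_\xi=\GG\cap\PP_\xi$. A solution row $\eta$ adds a function $g_\eta$ on $\mu$ which uniformizes $c^\eta$. We shall often build a condition \emph{row by row}. This means that we run through a small set of rows in increasing order, extend to a full condition on the rows below before each step, and take closures at limits.

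\subsection*{Ladders on $\gamma$}
The next proof uses Shelah's trees of conditions \cite{Sh1,Sh3}.

\begin{lemma}\label{tree}
Let $0<\xi<\zeta$, where $\xi$ is a ladder row, and let $\dot\Gamma$ be a $\PP_\xi$-name for a subset of $\gamma$. Let $E$ be the set of $\delta\in S^-$ with a simple generic ladder in row $\xi$. Then $\PP_\zeta$ forces that $E\setminus\Gamma$ is stationary or $\Diamond(\Gamma)$ holds.
\end{lemma}

\begin{proof}
Otherwise some $p$, with $p(\xi)\ne\emptyset$, forces the following about a club $\dot C$ and a set $\dot Z\subseteq\gamma$: we have $\dot C\cap E\subseteq\dot\Gamma$, and for no $\delta\in\dot C\cap\dot\Gamma$ is $\dot Z\cap\delta$ the label at $(\xi,\delta)$.

Since $\rho^{<\sigma}=\rho$, there is $N\prec H(\chi)$ of size $\rho$ which contains these objects, is closed under sequences of length less than $\sigma$, and has $\delta=N\cap\gamma\in S^-$. We may take $N$ to be the union of a $\sigma$-chain of its own elements. Let $\langle\delta_i:i<\sigma\rangle$ increase to $\delta$. The solution rows $\eta\in N$ with $\eta^-=\xi$ form an increasing union of sets $w_i\in N$ ($i<\sigma$) with $\prod_{\eta\in w_i}\theta_\eta\le\rho$.

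A \emph{node of level $i\le\sigma$} is a function $s$ with values $s(\eta,j)\in\Z^{(\theta_\eta)}$ for $j<i$ and $\eta\in w_j$. Each level below $\sigma$ has at most $\rho$ nodes. We construct conditions $p_s\supseteq p$, increasing along branches, such that $p_s\rest\eta=p_{s'}\rest\eta$ whenever nodes $s,s'$ of one level agree in the rows below $\eta$. The construction of each level below $\sigma$ takes place in $N$.

At level $i<\sigma$ visit the nodes one at a time. At $s$, extend $p_s$ to a full $q$ which decides $\dot Z\cap\delta_i$ and an element of $\dot C$ above $\delta_i$. For $s'\ne s$ replace $p_{s'}$ by $p_{s'}\cup q\rest\eta$, where $\eta$ is the first row in which $s$ and $s'$ differ. At limits take closures; Lemma \ref{basic}(ii) applies. After this pass choose $\alpha_i\in(\delta_i,\delta)$ above all columns below $\gamma$ used so far. For a node $s$ of level $i+1$, add to the condition at its predecessor a trivial entry at $(0,\alpha_i)$ and the entries $s(\eta,i)$ at $(\eta,\alpha_i)$ for $\eta\in w_i$. At limit levels take closures.

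For $s$ of level $\sigma$, any common extension of the conditions along $s$ at earlier levels forces $\delta\in\dot C$ and gives $\dot Z\cap\delta$ a fixed value $Z_s$. Column $\delta$ of $p_s$ is trivial, and $p_s\rest\xi$ does not depend on $s$. Extend $p_s\rest\xi$ to $r\in\PP_\xi$ deciding whether $\delta\in\dot\Gamma$.

If $r$ forces $\delta\in\dot\Gamma$, take any $s$ and change the label at $(\xi,\delta)$ in $r\cup p_s$ to $Z_s$. The result is a condition, which contradicts the choice of $p$.

Otherwise let $f_s$ be $p_s$ with the ladder $\langle y_{\alpha_i}\rangle_i$ put at $(\xi,\delta)$. We choose $s$ and a condition containing $r\cup f_s$ row by row. The only rows that need attention are those $\eta\in\bigcup_iw_i$. On reaching such a row, extend the present condition in $\PP_\eta$ to decide $\dot c^\eta_\delta$, and put $s(\eta,i)=c^\eta_\delta(i)$ whenever $\eta\in w_i$. This does not affect $f_s\rest\eta$, and it makes $f_s(\eta)$ satisfy $(*)$ at $\delta$. The final condition forces $\delta\in(\dot C\cap E)\setminus\dot\Gamma$, again a contradiction.
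\end{proof}

\subsection*{A trap on $\gamma^+$}
Fix a stationary $S_*\subseteq S^+$ of ordinals of cofinality $\omega$, and surjections $\tau_\eta:\mu\to\eta$ for $0<\eta<\mu^+$. Let $R(\alpha)$ be the generic label at $(0,\alpha)$ if it lies in $(\Z^{(\gamma)})^\omega$, and $0$ otherwise.

Let $\dot b$ be a $\PP_\eta$-name for a function $S_*\to(\Z^{(\gamma)})^\omega$. A \emph{coding row} $\eta$ for $\dot b$ is defined as follows. For $\delta\in S_*$ choose a model $N^\eta_\delta$, good for $\PP_\eta$, which contains $\delta$, $\dot b$, $\tau_\eta$ and the family of models chosen for earlier coding rows. Put
\[s_\eta(\delta)=N^\eta_\delta\cap\mu,\qquad S_\eta=S_*,\qquad\theta_\eta=\gamma,\qquad\dot c^\eta_\delta=\dot b_\delta-R(s_\eta(\delta)).\]
The function $s_\eta$ lies in the ground model.

\begin{lemma}\label{coding}
If all solution rows with $S_\eta\cap S_*\ne\emptyset$ are coding rows, then the generic ladders of row $0$ on $S_*$ form a $\mu$-trap.
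\end{lemma}

\begin{proof}
Only the second property of a trap needs proof. Let $p$ force that a homomorphism $\dot h$ from $Y$ to a countable group takes a given value at unboundedly many $y_\alpha$. Take $N\prec H(\chi)$ of size $\gamma$, containing everything relevant, with $N\cap\mu=\delta\in S_*$. Choose increasing full conditions $p_n\supseteq p$ in $N$ and ordinals $\alpha_n$ increasing to $\delta$, such that $p_n$ forces $\dot h(y_{\alpha_n})$ to be the given value. Let $f$ be the closure of $\bigcup_np_n$, with the ladder $a_n=y_{\alpha_{2n+1}}-y_{\alpha_{2n}}$ put at $(0,\delta)$. It suffices to extend $f$ to a condition, and we do so row by row.

Only the coding rows $\eta$ of $f$ need attention. Since $N\cap\eta=\tau_\eta[\delta]$, we have $f\rest\eta\in N^\eta_\delta$. Inductively the conditions built at earlier coding rows lie in $N^\eta_\delta$, and so does their sequence. In $N^\eta_\delta$ extend these conditions and $f\rest\eta$ to a full member of $\PP_\eta$ deciding $\dot b_\delta$. The position $(0,s_\eta(\delta))$ is still empty. Give it the label $\langle b_\delta(n)-f(\eta)(a_n):n<\omega\rangle$. Then $f(\eta)$ satisfies $(*)$ at $\delta$ and can be added. The result belongs to $N^{\eta'}_\delta$ for all later coding rows $\eta'$ of $f$.
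\end{proof}

\subsection*{Homomorphisms of a generic group}
Assume now that $\rho$ is regular and that there is a $\nu$-trap for each regular $\nu<\gamma$. Fix a frame $\ell$ with $2^\kappa<\gamma$, and a set $E\subseteq S^+$ which is stationary in each small infinite cofinality. Consider those $\delta\in E$ for which the generic entry at $(0,\delta)$ has a ladder, and a label consisting of a $\cf\delta$-test and a sequence $\langle x_{\delta,i}:i<\cf\delta\rangle$ in $X$. Let $A$ be the associated group. We assume that each $S_\eta$ is either equal to $E$ or disjoint from it, and call $\eta$ an \emph{$A$-row} in the first case. Entries of $A$-rows lie in $W$.

For $\xi<\zeta$ and good $N$ put $\pi(p)=p\rest\xi\cup(p\cap N)$. By Lemma \ref{basic}, $\pi$ is a projection of $\PP_\zeta$ onto a complete suborder. Let $\GG_{\xi,N}$ be the part of $\GG$ in that suborder.

\begin{lemma}\label{homs}
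Let $2\le\zeta<\mu^+$ and $h\in\Hom(A,B)$ in $V[\GG_\zeta]$. There are $\xi\in[1,\zeta)$, a good $N$ and $m\ge1$ such that one of the following holds:
\begin{enumerate}
\item $mh\rest Y\in V[\GG_{\xi,N}]$;
\item $\zeta=\xi+1$, $\xi$ is an $A$-row, and $mh\rest Y-\varphi g_\xi\in V[\GG_{\xi,N}]$ for some $\varphi\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\zeta$ is a successor, $\xi$ will always denote its predecessor. We speak of the \emph{special case} if this predecessor is an $A$-row. Fix a continuous chain $\langle N_\beta:\beta<\mu\rangle$ of elementary submodels of size $\gamma$ containing $\dot h$, with good successor terms. Its union contains $\PP_\zeta$. The set $\Sigma$ of all $\beta$ such that $N_\beta$ is good and $N_\beta\cap\mu=\beta$ is stationary.

A \emph{$(\xi,m)$-fork at $\beta\in\Sigma$} is a triple $(y,q_0,q_1)$ such that:
\begin{itemize}
\item $y\in\sum_{\alpha\ge\beta}\Z y_\alpha$, $\ q_0\rest\xi=q_1\rest\xi$ and $q_0\cap N_\beta=q_1\cap N_\beta$;
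\item $q_\varepsilon$ forces $\dot h(y)=b^\varepsilon$, where $mb^0\ne mb^1$;
\item in the special case, $q_0(\xi)(y)$ and $q_1(\xi)(y)$ are defined and equal.
\end{itemize}

\emph{Step 1: no forks.} Suppose that $p\in\GG\cap N_\beta$ and that there is no $(\xi,m)$-fork at $\beta$ with $q_0,q_1\supseteq p$. Put $N=N_\beta$ and $V^*=V[\GG_{\xi,N}]$. By Lemma \ref{basic}(iv), $h\rest Y_\beta\in V^*$, and in the special case $g_\xi\rest\beta\in V^*$. In $V^*$ consider the quotient $\{q\supseteq p:\pi(q)\in\GG\}$. Two members $q_0,q_1$ acquire the same projection when $\pi(q_0)\cup\pi(q_1)$ is added to both. So, outside the special case, all members deciding $\dot h(y_\alpha)$ agree on $m\dot h(y_\alpha)$, and (i) holds.

In the special case the same reasoning shows that $mh(y)$ is determined in $V^*$ by $g_\xi(y)$, for $y$ supported outside $\beta$. By Lemma \ref{basic}(i), finitely many values $g_\xi(\alpha)$ with $\alpha\ge\beta$ can be prescribed freely in the quotient. Hence $V^*$ contains a family of functions $\psi_\alpha:W\to B$ ($\alpha\ge\beta$) with $mh(y_\alpha)=\psi_\alpha(g_\xi(\alpha))$. Taking $y=y_\alpha+y_{\alpha'}$ with $\alpha\ne\alpha'$, we see that $\psi_\alpha(s)+\psi_{\alpha'}(t)$ depends only on $s+t$. So $\varphi=\psi_\alpha-\psi_\alpha(0)$ is additive and independent of $\alpha$. This gives (ii).

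We may therefore assume that some $p_0$ forces $\dot h\in\Hom(A,B)$, and that no $p\supseteq p_0$ is fork-free as in Step 1 for any $\xi,m,\beta$. We shall reach a contradiction.

\emph{Step 2: a common root.} By Fodor's lemma, each of the following properties of $p$ is dense above $p_0$, and each is open.
\begin{itemize}
\item[$(\xi,m)$] For unboundedly many $\beta\in\Sigma$ there is a $(\xi,m)$-fork at $\beta$ with $q_0\cap N_\beta\subseteq p$.
\item[$(\circ)$] For unboundedly many $\beta\in\Sigma$ there is a full $o$ with $o\cap N_\beta\subseteq p$ which decides $\dot h(y_\beta)$ and, in the special case, has an entry at $(\xi,\beta)$.
\end{itemize}
Choose a regular $\nu<\gamma$, non-decreasing $\xi_i\in[1,\zeta)$ for $i<\nu$, and a full $p\supseteq p_0$ satisfying $(\circ)$ and all $(\xi_i,m)$, as follows.
\begin{itemize}
\item[(a)] If $\zeta=\xi+1$, let $\nu=\omega$ and $\xi_i=\xi$.
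\item[(b)] If $\zeta$ is a limit of small cofinality, let $\nu=\cf\zeta$ and let the $\xi_i$ be cofinal.
\item[(c)] If $\cf\zeta\ge\gamma$, let $\nu=\omega$. Choose the $\xi_i$ alternately with a chain of full conditions, so that all rows of its closure $p$ lie below $\sup_i\xi_i$.
\end{itemize}

\emph{Step 3: a ladder.} Take $\beta^*\in\Sigma$ such that $p\in N_{\beta^*}$ and each $(\xi_i,m)$ has witnesses in $N_{\beta^*}$ at cofinally many $\beta<\beta^*$. By recursion on $i<\nu$ choose
\[\alpha_0<\beta_0<\alpha_1<\beta_1<\cdots\quad\text{in }\Sigma\cap\beta^*,\]
with $p\in N_{\alpha_0}$, together with integers $m_i$ as in Section 3. Also choose $(\xi_i,m_i)$-forks $(y^i,q^i_0,q^i_1)\in N_{\alpha_{i+1}}$ at $\beta_i$ with $q^i_0\cap N_{\beta_i}\subseteq p$. If $\Delta_i$ is the difference of the two values of $\dot h(y^i)$, choose $m_{i+1}$ with $m_i\Delta_i\notin m_{i+1}B$. By interleaving with a club of $\beta^*$ disjoint from $S$, we ensure that the $\alpha_i$ have no limit point in $S$.

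In the same way choose $\delta\in E$ of cofinality $\nu$ and an increasing sequence $\langle\delta_i:i<\nu\rangle$ in $\Sigma$ above $\beta^*$, with supremum $\delta$ and no other limit point in $S$, together with witnesses $o_i\in N_{\delta_{i+1}}$ to $(\circ)$ at $\delta_i$. Put
\[a_i=y_{\alpha_i}+y^i+y_{\delta_i}.\]
Let $\mathbf e$ be the entry at $(0,\delta)$ with this ladder, the test of Lemma \ref{test} for the $m_i$, and all $x_{\delta,i}=0$. We shall find a condition containing $p$ and $\mathbf e$ which forces $\langle\dot h(a_i)\rangle_i$ to diverge. This is impossible, since that sequence extends to $F_\delta$.

For $i\le\nu$ let
\[f_i=\bigcup_{i\le j<\nu}q^j_0\rest\xi_j\ \cup\ \bigcup_{j<\nu}o_j .\]
Put $\alpha_\nu=\beta^*$, and let $t\supseteq p$ be a condition in $N_{\alpha_i}$. The constituents of $f_i$ agree with each other and with $t$. Fix a row $\eta$. Apart from the first constituent that meets it, each constituent has its domain in this row inside $\dom p(\eta)\cup[\beta_j,\alpha_{j+1})$ or $\dom p(\eta)\cup[\delta_j,\delta_{j+1})$, for the corresponding $j$. Also, $o_j$ is full, so its columns below $\delta_j$ are columns of $p$. This gives:
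\begin{quote}
$(\dagger)$ Adjoin the support of $\langle a_j\rangle_j$ to $\dom(t\cup f_i)(\eta)$. Every limit point in $S$ of the resulting set, other than $\delta$, is a limit point in row $\eta$ of $t$ or of a single constituent. If $i<\nu$, then $\alpha_j\notin\dom(t\cup f_i)(\eta)$ for all large $j<\nu$.
\end{quote}

\emph{Step 4: the condition.} At the start of stage $i\le\nu$ we shall have a condition $t\in N_{\alpha_i}$ with $t\supseteq p$, and a condition $r\in\PP_{\xi'}$ containing $\mathbf e$ and $(t\cup f_i)\rest\xi'$. Here $\xi'=1$ if $i=0$, and $\xi'=\sup_{j<i}\xi_j$ otherwise. We start with $t=p$; there is no constraint on row $0$.

Let $i<\nu$. First extend $r$, row by row, to $r'\in\PP_{\xi_i}$ containing $(t\cup f_i)\rest\xi_i$. By $(\dagger)$, the only issue is $(*)$ at $\delta$ in an $A$-row $\eta$. There we decide $\dot c^\eta_\delta$ and extend the row to the support of the ladder. The values at $\alpha_j$ are free for large $j$, and we use them to satisfy the equations.

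In the special case we also let $r'$ decide $\dot c^\xi_\delta$, and add to $t$ the entry
\[c^\xi_\delta(i)-q^i_0(\xi)(y^i)-o_i(\xi)(y_{\delta_i})\quad\text{at }(\xi,\alpha_i).\]
In all cases, take a full $r_i\supseteq r'\cup t$ in $\PP_\zeta$ deciding $\dot h(y_{\alpha_i})$. Then $r_i\cap N_{\beta_i}$ decides this value too. Together with $o_i$, the two sides of the $i$-th fork now give two candidates for $\dot h(a_i)$ which differ by $\Delta_i$. Choose $\varepsilon$ so that \eqref{diverge} holds at $i$, and pass to the next stage with
\[t=(r_i\cap N_{\beta_i})\cup q^i_\varepsilon,\qquad r=r_i\rest\xi_i.\]
The new $t$ is a condition because $q^i_\varepsilon\cap N_{\beta_i}\subseteq p$. We have $t\rest\xi_i\subseteq r$ because $q^i_\varepsilon\rest\xi_i\subseteq f_i$.

At a limit $i$, let $t$ and $r$ be the closures of $\bigcup_{j<i}(r_j\cap N_{\beta_j})$ and $\bigcup_{j<i}r_j\rest\xi_j$. Both are unions of increasing sequences of full conditions. The columns of the first are exactly the columns of the second below $\sup_{j<i}\beta_j$, and this supremum is not in $S$. So the two closures agree, and the inductive hypothesis holds.

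At stage $\nu$ we claim that $r\cup t\cup f_\nu$ is a condition. By $(\dagger)$ we need only check $(*)$ at $\delta$ in $A$-rows $\eta\ge\sup_i\xi_i$. In case (a) such a row occurs only in the special case, where we arranged the equations. In case (b) there is no such row. In case (c) such a row is not a row of $p$. By fullness it occurs in at most one $o_j$, so $\delta$ is not a limit point of its domain. This proves the claim, and the condition forces divergence.
\end{proof}

Lemmas \ref{basic} and \ref{homs} do not use the stationarity of $S^-$. We shall apply them after destroying it, because of the next lemma. Recall that a $<\gamma$-closed poset of size at most $\gamma$, multiplied by $\Add(\gamma,1)$, is forcing equivalent to $\Add(\gamma,1)$ \cite[\S14]{Cu}.

\begin{lemma}\label{cohen}
If $S^-$ is non-stationary, then $V[\GG_{\xi,N}]$ is contained in an extension of $V[\GG_\xi]$ by $\Add(\gamma,1)$.
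\end{lemma}

\begin{proof}
The model in question is an extension of $V[\GG_\xi]$ by $Q=\{q\in\PP_\zeta\cap N:q\rest\xi\in\GG_\xi\}$, which has size $\gamma$. It suffices to find a dense $<\gamma$-closed subset of $Q$.

Let $\beta=N\cap\mu$. For limit $\epsilon\le\beta$ fix a club $C_\epsilon\subseteq\epsilon$ disjoint from $S$, and put $C_{\epsilon+1}=\{\epsilon\}$. Call $d\subseteq\beta$ \emph{stable} if $\min(C_\epsilon\setminus\alpha)\in d$ whenever $\alpha<\epsilon$ lie in $d\cup\{\beta\}$. A small stable set contains its limit points in $S$. Indeed, if $\delta\notin d$ is a limit point and $\epsilon$ is the next element of $d\cup\{\beta\}$, then $\delta$ is a limit point of $C_\epsilon$.

Consequently the full members of $Q$ with stable column set are closed under unions of small chains. To see that they are dense it is enough, by using an $\omega$-chain, to extend any $q\in Q$ to a full member of $Q$ having a given small set of columns below $\beta$. For any $r\supseteq q\rest\xi$ in $\PP_\xi$, extend $q\cup(r\cap N)$ inside $N$ to a full $q'$ with these columns. Then $q'\rest\xi$ is compatible with $r$. Genericity of $\GG_\xi$ finishes the proof.
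\end{proof}

Let $\mathbb C$ be the poset of closed bounded subsets of $\gamma\setminus S^-$ under end extension. Since $\rho^{<\rho}=\rho$ and $S^-$ is co-stationary in cofinality $\rho$, it adds no small sequences \cite{AS}. Put $\EE=\mathbb C\times\Add(\gamma,1)$, a poset of size $\gamma$. In $V^\EE$ the $\PP_\zeta$ form an iteration of the same kind, and Lemmas \ref{basic}, \ref{homs} and \ref{cohen} apply. Once $S^-$ is non-stationary, $\mathbb C$ has a dense $<\gamma$-closed subset. So over $V[\GG_\xi]$ both $\EE\times\EE$ and $\EE\times\Add(\gamma,1)$ are equivalent to $\EE$.

In $V[\GG_\xi]$, let $c$ be a $W$-colouring of the ladders defining $A$, and let $u\in\Hom(X,W)$. Call $(c,u)$ \emph{admissible} if $\EE$ forces
\[\partial h\sim\varphi c\ \Longrightarrow\ \ell(h\rest X)=\ell(\varphi u)\qquad(\varphi\in M,\ h\in\Hom(X\oplus Y,B)).\]
An $A$-row $\xi$ is \emph{admissible} if it uniformizes $c_\delta(i)-u(x_{\delta,i})$, where $(c,u)$ is forced to be admissible in $V[\GG_\xi]$. Unused ladders get the colour $0$. Such a row gives $\partial(u\oplus g_\xi)\sim c$.

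\begin{proposition}\label{admissible}
Let $1\le\zeta<\mu^+$ and suppose that all $A$-rows below $\zeta$ are admissible. In $V[\GG_\zeta]$, the pair $(0,u)$ is admissible for every $u\in\ker\ell^*$, and every $c$ belongs to an admissible pair.
\end{proposition}

\begin{proof}
The first assertion says that $\ell(h\rest X)=0$ for all $h:A\to B$ in $V^\EE[\GG_\zeta]$. We prove this by induction on $\zeta$, with $V^\EE$ as ground model.

Let $\zeta=1$. As $\Omega$ is torsion-free, it suffices to show that $v=h\rest X$ has finite order. Suppose that $p$ decides $v$ and that its order is infinite. Using an elementary submodel, find $\delta\in E$, ordinals $\alpha_n$ increasing to $\delta$, and increasing conditions $p_n\supseteq p$ with columns below $\delta$ which decide $\dot h(y_{\alpha_n})$. Choose recursively $x'_n\in X$ and $m_{n+1}$ with $m_nv(x'_n)\notin m_{n+1}B$. Then choose $x_n\in\{0,x'_n\}$ so that $h(y_{\alpha_n})+v(x_n)$ diverges. Adding the corresponding entry at $(0,\delta)$ to $\bigcup_np_n$ contradicts Lemma \ref{test}.

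Let $\zeta\ge2$ and apply Lemma \ref{homs}. By Lemma \ref{cohen}, $V^\EE[\GG_{\xi,N}]$ lies in an $\EE$-extension of $V[\GG_\xi]$. Restrictions to $X$ and witnesses for $\sim$ are small, so they belong to $V$. In case (i) of that lemma, the induction hypothesis gives $\ell(mh\rest X)=0$. In case (ii), let $(c,u)$ be the pair for row $\xi$ and put $h'=\varphi(u\oplus g_\xi)-mh$ on $X\oplus Y$. Then $h'\in V^\EE[\GG_{\xi,N}]$ and $\partial h'\sim\varphi c$. Admissibility gives $\ell(h'\rest X)=\ell(\varphi u)$, so again $\ell(mh\rest X)=0$. Hence $\ell(h\rest X)=0$.

For the second assertion, let $\Phi$ be the set of $(\varphi,z)\in M\times\Omega$ such that some condition of $\EE$ forces the existence of $h$ with $\partial h\sim\varphi c$ and $\ell(h\rest X)=z$. As $\EE\times\EE$ is equivalent to $\EE$, the set $\Phi$ is a subgroup. By the first assertion it is the graph of a partial homomorphism. Since $\Omega$ is divisible, this extends to $M$. Since $\ell$ is a frame, the extension is $\ell^*(u)$ for some $u$. Then $(c,u)$ is admissible.
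\end{proof}

\begin{proof}[Proof of Theorem \ref{forcing}]
In an extension of $L$ with the same cardinals, $\square_\kappa$ holds for all $\kappa$. So every stationary subset of a successor cardinal has a non-reflecting stationary subset. This provides $S^-$. For $S^+$ take one such set in each small cofinality. Their union does not reflect: an ordinal of cofinality $\tau^+$ has a club meeting at most $\tau$ of them, and there are no inaccessibles.

Let $\mathbb U_\lambda$ be the iteration described above with $\lambda$ in the role of $\gamma$, of length $\lambda^+$. It has cofinally many ladder rows, and its solution rows treat all names for permitted colourings on $S^-$. It has size $\lambda^+$, and by Lemma \ref{tree} it forces $\mathsf U(\lambda,1)$.

At $\lambda=\aleph_{\alpha+1}$, with $\alpha$ zero or a limit, we force with $\mathbb U_\lambda$. At an active $\gamma$ we first force with $\mathbb U_{\gamma^{++}}$, obtaining a model $V_1$. There we choose pairwise disjoint subsets of $S^+$: the set $S_*$ and, for each of the at most $\gamma$ frames with $2^\kappa<\gamma$, a family of $\gamma$ sets $E$ as above. Then we force with an iteration $\PP$ of length $\mu^+=\gamma^{++}$. By the usual bookkeeping it contains:
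\begin{itemize}
\item cofinally many ladder rows, and solution rows for all their permitted colourings on $S^-$;
\item a coding row for every name $\dot b$;
\item for each of the groups $A$, an admissible $A$-row for every name $\dot c$ and for every pair $(0,u)$ with $u\in\ker\ell^*$.
\end{itemize}
The last item is possible by Proposition \ref{admissible}. The traps below $\gamma$ which it needs exist by the proof of (ii) below.

We iterate these steps through the cardinals with full support, using the dense sets of full conditions. The step at $\aleph_{\alpha+1}$ preserves cofinalities and GCH, and the later steps add no subsets of $\aleph_{\alpha+1}$. The step at an active $\gamma$ preserves cofinalities and changes the continuum function only by making $2^\gamma=\gamma^{++}$; the later steps add no sequences of length $\gamma^{++}$. Below a singular $\rho$, the iteration has size at most $\rho^+$ and factors into a part of size less than $\rho$ and a part with any prescribed closure below $\rho$. So it preserves $\rho^+$ and $2^\rho=\rho^+$. By the standard theory of increasingly closed iterations we obtain a model of ZFC satisfying (i). The hypotheses of each step hold when it is taken, and its conclusions persist.

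(ii) If $\nu$ is the successor of an active cardinal, use Lemma \ref{coding}. Otherwise $\nu=\rho^+=2^\rho$, and it suffices to have diamond on a non-reflecting set of ordinals of cofinality $\omega$. If $\cf\rho>\omega$, then $2^\rho=\rho^+$ implies diamond on every stationary set of such ordinals \cite{Sh4}. If $\cf\rho=\omega$, apply Lemma \ref{tree} to $\mathbb U_\nu$ with $\Gamma=S^-$.

(iii) By the chain condition the given sets $\Gamma$ all appear before some ladder row. Apply Lemma \ref{tree} to that row.

(iv) Put $\lambda=\gamma^{++}$. Suppose that $p\in\PP$ forces that $\Diamond(\dot\Gamma)$ fails, and let $\Gamma_p=\{\epsilon:p\Vdash\epsilon\in\dot\Gamma\}$. A $\lambda$-c.c.\ forcing of size $\lambda$ preserves diamonds on $\lambda$, so $\Diamond(\Gamma_p)$ fails in $V_1$. Thus $V_1$ has a system of simple ladders of length $\mu$ on a set $E'$, with $\mu$-uniformization and with $E'\setminus\Gamma_p$ stationary. Any name for a club is forced to contain some fixed club of $V_1$. Hence an extension of $p$ forces $E'\setminus\dot\Gamma$ to be stationary. By density we may assume that this holds in $V_1[\GG]$.

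Index the trap of Lemma \ref{coding} by all of $S_*$, using new free generators at points without a ladder. Lemma \ref{test} turns it into a $\mu$-test suitable for $B$, whose index set $\mu$ is identified in $V_1$ with $S_*\times\omega$. Let $H$ be the group associated with the ladders on $E'$ and this test. Then $E'\subseteq\Gamma_B(H)$.

Let $\langle\dot b^\epsilon:\epsilon\in E'\rangle$ name a $\Z^{(\gamma)}$-colouring. In $V_1$ choose a coding row for each $\dot b^\epsilon$, with function $s^\epsilon$. By Lemma \ref{test}(i), the given colouring is equivalent to
\[(\epsilon,(\delta,n))\longmapsto R(s^\epsilon(\delta))(n).\]
The colouring $(\epsilon,(\delta,n))\mapsto(s^\epsilon(\delta),n)$ lies in $V_1$ and has $\mu$ values. As the ladders are simple, some function $\lambda\to\mu\times\omega$ uniformizes it. Composing this function with $(\beta,n)\mapsto R(\beta)(n)$ uniformizes the displayed colouring. Hence $\Ext(H,\Z^{(\gamma)})=0$.

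(v) We check Definition \ref{ellgroup} for each $A$. For $\beta\notin E$, Lemma \ref{free} with $D=\beta$ shows that $\Ext(A_{\beta'}/A_\beta,T)=0$ for all $T$, so this quotient is free. The second and third properties are provided by the $A$-rows. Every homomorphism $A\to B$ appears at a stage below $\mu^+$, so the fourth follows from Proposition \ref{admissible}.
\end{proof}

\section{Application to Kulikov's question}

We work in the model of Theorem \ref{forcing}, in which every limit cardinal is a strong limit. The following completes the proof of the Main Theorem.

\begin{theorem}\label{main}
Let $T$ have a countable epimorphic image that is not cotorsion. If $\lambda>|T|^+$, or if $T$ is countable and $\lambda=\aleph_1$, then there is no $\lambda$-universal group for $T$.
\end{theorem}

\begin{proof}
Put $\theta=|T|$. By Lemma \ref{target}, $T$ maps onto a target $B$. By \eqref{sandwich} it suffices to find, for each $U\in\tf_\lambda(B)$, a member of $\tf_\lambda(\Z^{(\theta)})$ which does not embed into $U$. As there are no inaccessibles, the following cases are exhaustive.

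\emph{$\lambda$ is singular.} Choose a regular $\kappa<\lambda$ which is not active and exceeds $2^\theta+\cf\lambda$. The active cardinals are cofinal in $\lambda$, so Theorem \ref{singular} applies by Theorem \ref{forcing}(v).

\emph{$\lambda$ is active, or $\lambda=\aleph_{\alpha+1}$ with $\alpha$ zero or a limit.} By Lemma \ref{diamond} we can apply $\mathsf U(\lambda,1)$ to $\Gamma_B(U)$. We obtain ladders with $\theta$-uniformization on a set $E$ such that $E\setminus\Gamma_B(U)$ is stationary. By Theorem \ref{forcing}(ii) and Lemma \ref{test} there is a test of the right length which is suitable for $B$. The associated group $H$ lies in $\tf_\lambda(\Z^{(\theta)})$ and has $E\subseteq\Gamma_B(H)$, so it does not embed into $U$.

\emph{$\lambda=\gamma^+$ with $\gamma$ active.} Here $\theta<\gamma$. Write $U$ as an increasing union of subgroups $U_\beta$ ($\beta<\lambda$) of size at most $\gamma$. Apply $\mathsf U(\gamma,\gamma^+)$ to the sets $\Gamma_B(U_\beta)\subseteq\gamma$. As before we obtain $H\in\tf_\gamma(\Z^{(\theta)})$ which embeds into no $U_\beta$, and hence not into $U$.

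\emph{$\lambda=\gamma^{++}$ with $\gamma$ active.} Here $\theta\le\gamma$. Apply Theorem \ref{forcing}(iv) to $\Gamma_B(U)$.
\end{proof}

\begin{corollary}
It is consistent that there is no universal Whitehead group in any uncountable cardinality.
\end{corollary}

Proposition \ref{constructible} gives the opposite extreme in Kulikov's setting.

\begin{corollary}
Let $T$ range over the countable torsion groups that are not cotorsion and $\lambda$ over the uncountable cardinals. It is consistent that a $\lambda$-universal group for $T$ exists for all pairs $(T,\lambda)$, and it is consistent that one exists for no such pair.
\end{corollary}

We do not know whether the singular case of Theorem \ref{main} is compatible with GCH, or whether it can hold for all non-cotorsion groups $T$.

\end{document}
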